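\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,booktabs,algorithm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\PJ}{\mathsf{PJ}}
\newcommand{\Clong}{C^{\mathrm{long}}}

\title{\textbf{Optimal Rates for Interactive Communication\\ over Adversarial Channels with Feedback}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efremenko, Gelles and Haeupler proved that interactive communication over a channel with noiseless feedback survives any fraction $p<1/3$ of adversarial errors. We study the best possible \emph{rate} of such communication. For every alphabet size and every $p$, we determine the capacity exactly for protocols whose average message length tends to infinity. Over a binary channel with $p$ near $1/3$ it is two thirds of Berlekamp's one-way capacity. Over large alphabets we determine the capacity with no assumption on the protocol: it is $(1-\sqrt p)^2$ for $p\le 1/9$ and $\frac23(1-3p)$ for $1/9\le p\le 1/3$. These rates are achieved by efficient deterministic schemes, and randomized schemes cannot exceed them.

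For arbitrary binary protocols we show that $3t+5n+2$ rounds suffice to simulate $n$ rounds in the presence of $t$ errors. This raises the rate at noise $1/3-\eps$ from order $\eps^2$ to the optimal order $\eps$. At low noise we show that the binary capacity is $1-2\sqrt p+O(p\log(1/p))$.
\end{abstract}

\section{Introduction}

Alice and Bob wish to carry out a conversation of $n$ symbols over a channel on which an adversary may alter a fraction $p$ of the transmissions. A coding scheme replaces the conversation by one of $N$ rounds, from which both recover the original transcript. Since Schulman~\cite{Sch96} showed that $N=O(n)$ is possible, two questions have guided the subject: how large can $p$ be, and how large can the \emph{rate} $n/N$ be for a given~$p$?

We consider channels with \emph{feedback}, in which the sender always learns which symbol was received. For one-way binary communication both questions were answered by Berlekamp~\cite{Ber64} and Zigangirov~\cite{Zig76}. The capacity is $1-H_2(p)$ for $p\le(3-\sqrt5)/4$, and it is $(1-3p)\log_2\varphi$ from there to $p=1/3$, where $\varphi$ is the golden ratio.

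For interactive communication the first question was answered by Efremenko, Gelles and Haeupler~\cite{EGH}. They consider \emph{robust} schemes, which have a fixed length and in which the parties always agree on who speaks next, and they prove that the threshold is $1/3$ over every alphabet. Their binary scheme tolerates noise $1/3-O(\eps)$ using $n/\eps^2$ rounds. In this paper we address the second question in the same model. To our knowledge, no better rate near the threshold was known, and the capacity had not been determined for any $0<p<1/3$.

\subsection{Our Results}

For a real number $k\ge3$, let $\lambda_k$ be the unique root in $(1,q)$ of
\begin{equation}\label{eq:lambda}
\lambda+(q-1)\lambda^{1-k}=q .
\end{equation}
For $0<p<1/3$ put
\begin{equation}\label{eq:F}
c_k=\frac{k}{k-1}\cdot\frac1{\log_q\lambda_k},\qquad\qquad F_q(p)=\max_{k\ge3}\frac{1-kp}{c_k}.
\end{equation}
Write $C_q(p)$ for the capacity of the $q$-ary feedback channel for simulating arbitrary $q$-ary protocols. Write $\Clong_q(p)$ for the capacity for protocols with \emph{long messages}, namely those in which the speaker changes $o(n)$ times. Section~\ref{sec:prelim} has the definitions, and Table~\ref{tab} summarizes the results.

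\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lllcc@{}}
\toprule
\textbf{protocols}&\textbf{alphabet}&\textbf{noise}&\textbf{lower bound}&\textbf{upper bound}\\
\midrule
long messages&any $q\ge2$&any $p<1/3$&$F_q(p)$&$F_q(p)$\\
arbitrary&large&$p\le1/9$&$(1-\sqrt p)^2$&$(1-\sqrt p)^2$\\
arbitrary&large&$1/9\le p<1/3$&$\frac23(1-3p)$&$\frac23(1-3p)$\\
arbitrary&binary&$1/3-\eps$, $\eps\le0.1$&$0.6\,\eps$&$1.39\,\eps$\\
arbitrary&binary&$p\to0$&$1-2\sqrt p-O(p\log\frac1p)$&$1-2\sqrt p+p$\\
\bottomrule
\end{tabular}
\caption{The bounds on the optimal rate proved in this paper.}\label{tab}
\end{table}

\paragraph{The capacity for long messages.}
Our main theorem replaces the threshold $1/3$ by the entire trade-off between rate and noise.

\begin{theorem}\label{thm:main}
For every $q\ge2$ and every $0<p<1/3$,
\[
C_q(p)\le\Clong_q(p)=F_q(p).
\]
Every rate below $F_q(p)$ is achieved for long messages by an efficient deterministic scheme. The upper bound applies to randomized schemes as well.
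\end{theorem}

For example, $F_2(p)=\frac23(1-3p)\log_2\varphi$ for $p\ge0.217$.

The formula has a simple reading. Suppose each error is allowed to cost $k$ rounds. Then a one-way message of $m$ symbols takes $m/\log_q\lambda_k$ rounds. In a conversation, however, everything Bob says is useless if he misheard Alice's previous message. So Alice must be given the floor once for every $k-1$ rounds of Bob's message, which accounts for the factor $k/(k-1)$. The scheme has to achieve this without a second set of checks for the speaker. The converse has to show that no other use of Alice's rounds does better.

\paragraph{Arbitrary protocols over a large alphabet.}
As $q$ grows, $F_q(p)$ tends from below to
\[
F_\infty(p)=\max_{k\ge3}\,(1-kp)\Big(1-\frac1k\Big)=
\begin{cases}(1-\sqrt p)^2,&p\le1/9,\\[2pt] \frac23(1-3p),&1/9\le p<1/3.\end{cases}
\]
In this limit the assumption on message lengths can be dropped.

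\begin{theorem}\label{thm:large}
For every $0<p<1/3$ and every $0<R<F_\infty(p)$ there is a constant $C$ with the following property. Every protocol of sufficiently large length $n$ over an alphabet of any size $s$ has an efficient deterministic robust simulation, over an alphabet of size $Cs$, that takes $\lceil n/R\rceil$ rounds and tolerates noise~$p$.

As $s\to\infty$ the rate measured in bits, $n\log s/(N\log Cs)$, tends to $R$. For no pair of alphabets can a rate in bits above $F_\infty(p)$ be achieved for all protocols.
\end{theorem}

\paragraph{Arbitrary protocols over a binary alphabet.}
Here we give a scheme in which each error costs exactly three rounds. Its remaining overhead is optimal up to a constant factor for every nontrivial function. Let $D(f)$ be the deterministic communication complexity of~$f$.

\begin{theorem}\label{thm:binary}
Every binary protocol of length $n$ has an efficient deterministic robust binary simulation that takes $3t+5n+2$ rounds and tolerates $t$ errors. For alternating protocols $3t+4n+2$ rounds suffice. Conversely, if $D(f)\ge2$, then every deterministic robust binary protocol that computes $f$ despite $t$ errors takes at least $3t+D(f)$ rounds.
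\end{theorem}

Together with Theorem~\ref{thm:main}, this gives $0.6\,\eps\le C_2(1/3-\eps)\le1.39\,\eps$ for $\eps\le0.1$. At the other end of the range we obtain the exact leading constant.

\begin{theorem}\label{thm:low}
As $p\to0$, we have $C_2(p)=1-2\sqrt p+O(p\log(1/p))$.
\end{theorem}

One question remains open. For a fixed $q$, we do not know whether protocols with short messages can be harder than those with long ones, that is, whether $C_q(p)=F_q(p)$.

\subsection{Other Related Work}

\paragraph{Maximal noise.}
Without feedback the maximal noise is $1/4$ over large alphabets~\cite{BR11}. Gupta and Zhang~\cite{GZ22,GZ23} showed that it is $1/6$ for bit flips and $1/2$ for binary erasures, which closed the gaps left in~\cite{EGH}. Braverman, Efremenko, Gelles and Yitayew~\cite{BEGY} studied feedback channels with a separate noise budget for each direction.

\paragraph{Rates at low noise.}
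Kol and Raz~\cite{KR13} proved the first separation between interactive and one-way capacity, for random noise and a fixed order of speaking. Haeupler~\cite{Hae14} achieved rate $1-O(\sqrt p)$ against oblivious noise, and he explained the square root by a trade-off between checking and repeating. With feedback, Pankratov~\cite{Pan13} achieved $1-O(\sqrt p)$ for random noise. Gelles and Haeupler~\cite{GH17} then achieved $1-\Theta(H_2(p))$ for \emph{alternating} protocols against adversarial noise. Theorem~\ref{thm:main} shows that their rate cannot be extended to all protocols. Haeupler and Velingker~\cite{HV17} reached $1-\Theta(H_2(p))$ for long messages against \emph{oblivious} noise. Our converse shows that, for robust schemes, this is impossible against an adaptive adversary even with feedback.

\paragraph{Techniques.}
Keeping exponential weights on the candidate messages is classical~\cite{Hor63,Ber64,RMKWS}, and for integer $k$ equation~\eqref{eq:lambda} also governs the rubber method of Ahlswede, Deppe and Lebedev~\cite{ADL}. Rewinding by two steps, and the attack that ends our converse, come from~\cite{EGH}. The use of pointer jumping follows~\cite{NW93,KR13}. In Section~\ref{sec:large}, transmissions refer back to the sender's last uncorrupted state, as in~\cite{BEGY}. The scheme of Section~\ref{sec:low} follows the approach of~\cite{GH17}; the new part of Theorem~\ref{thm:low} is mainly the matching converse.

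\section{Preliminaries}\label{sec:prelim}

A noiseless $q$-ary protocol $\pi$ of length $n$ is a $q$-ary tree of depth $n$. Each internal node, together with the edges to its children, is owned by one party. A party's input selects a child at each of her nodes. A node is \emph{consistent} with a party if all her edges above it are the selected ones, and it is \emph{correct} if it is consistent with both parties. A \emph{message} is a maximal run of nodes with the same owner along a path, and $\pi$ has $r$ messages if no path has more than~$r$. We often add \emph{dummy} nodes, which have a single child and do not affect consistency. A \emph{tail} is an infinite path of dummy nodes that starts at a leaf and continues the tree with alternating owners.

\begin{definition}
In each round of a \emph{feedback channel} one party sends a symbol, the adversary may replace it, and both parties learn the received symbol. A \emph{robust simulation} of $\pi$ has a fixed number $N$ of rounds, and the speaker in each round is determined by the symbols received so far. It succeeds if both parties output the correct leaf. A randomized simulation may use private coins, and also public coins that are known to the adversary. The latter may influence the order of speaking.
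\end{definition}

A rate $R$ is \emph{achievable} at noise $p$ if every sequence of protocols with $n\to\infty$ has robust simulations of length $N=\lceil n/R\rceil$ that succeed with probability $1-o(1)$, for all inputs and all adversaries that make at most $pN$ errors. The supremum of the achievable rates is $C_q(p)$. Restricting to sequences with $r=o(n)$ gives $\Clong_q(p)$. Efficiency always assumes black-box access to~$\pi$.

All our schemes are analyzed with the same accounting. Fix $k\ge3$ and put $\gamma=k-1$. An intact round has \emph{score} $1$ and a corrupted round has score $-\gamma$. A run with at most $t$ errors has total score at least $N-kt$. So it suffices to bound the score of a run that fails.

The left side of~\eqref{eq:lambda} is convex in $\lambda$. It equals $q$ and is decreasing at $\lambda=1$, and it exceeds $q$ at $\lambda=q$. Hence $\lambda_k$ is well defined, and
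\begin{equation}\label{eq:sub}
\tfrac1q\,\alpha+\big(1-\tfrac1q\big)\alpha^{-\gamma}<1\qquad\text{for }1<\alpha<\lambda_k .
\end{equation}
Let $H_q(\rho)=-\rho\log_q\frac{\rho}{q-1}-(1-\rho)\log_q(1-\rho)$ be the $q$-ary entropy.

\begin{lemma}\label{lem:c}
Put $\rho_k=1-\lambda_k/q$. Then $\rho_k<1/k$ and $1-H_q(\rho_k)=(1-k\rho_k)\log_q\lambda_k$. The function $k\mapsto c_k$ is continuous, decreasing and strictly convex, and it tends to~$1$.
\end{lemma}
\begin{proof}
We have $1-\rho_k=\lambda_k/q$ and $\rho_k/(q-1)=\lambda_k^{1-k}/q$. Gibbs' inequality therefore gives $1-H_q(\rho)\ge(1-k\rho)\log_q\lambda_k$ for all $\rho$, with equality at $\rho_k$. Since $\lambda_k\ne1$, we have $H_q(\rho_k)<1$, and so $\rho_k<1/k$. It follows that
\[
\frac1{\log_q\lambda_k}=\max_{0\le\rho\le1/3}\frac{1-k\rho}{1-H_q(\rho)} ,
\]
which is positive, continuous, nonincreasing and convex in $k$. Its product with the positive, decreasing, strictly convex function $k/(k-1)$ is decreasing and strictly convex. Finally, $q-\lambda_k\le(q-1)\lambda_3^{1-k}\to0$.
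\end{proof}

By convexity, the maximum in~\eqref{eq:F} is at $k=3$ whenever $p/(1-3p)\ge-c_3'/c_3$. For $q=2$ we have $\lambda_3=\varphi$ and $-c'_3/c_3=1/6+1/\sqrt5$, which gives the example after Theorem~\ref{thm:main}. Also $q-1\le\lambda_k<q$, so $F_q(p)\le F_\infty(p)$ and $F_q(p)\to F_\infty(p)$.

\section{Protocols with Long Messages: Upper and Lower Bounds}

\subsection{The simulation}

\begin{theorem}\label{thm:ach}
Fix $q\ge2$, $k>3$ and $\eps>0$. Every $q$-ary protocol of length $n$ with $r$ messages has an efficient deterministic robust $q$-ary simulation that tolerates $t$ errors and has any prescribed length $N\ge kt+(c_k+\eps)n+O_{q,k,\eps}(r)$.
\end{theorem}

If $R<F_q(p)$, then by continuity $R(c_k+\eps)<1-kp$ for some $k>3$ and $\eps>0$. So Theorem~\ref{thm:ach} gives $\Clong_q(p)\ge F_q(p)$.

The parties walk on the protocol tree. At each node they keep weights on the speaker's possible answers, and they keep these weights when they leave the node. One of the answers is a request to go back. Its weight is deliberately inflated, so that the speaker's ordinary transmissions also serve as her checks.

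\paragraph{The tree.}
Fix $1<\alpha<\lambda_k$ and an integer $m$. Cut each message into blocks of $m$ symbols, the last block possibly being shorter. Contract each block into one \emph{real} node with at most $q^m$ children. Between two blocks of the same message insert a dummy node of the other party, and attach a tail to each leaf. Owners now alternate, and every path has at most $n/m+r$ real nodes. Put $L=\lceil m/\log_q\alpha\rceil$ at real nodes and $L=0$ at dummy nodes, so that a node has at most $\alpha^L$ children.

At a node $v$, call the owner the \emph{speaker} and the other party the \emph{listener}. Each holds an \emph{option}. It is $\up$ if $v$ is inconsistent with her. Otherwise the speaker's option is her selected child and the listener's option is \textsf{ok}.

\paragraph{Queries.}
A \emph{query} to a party is a partition of her possible options into $q$ classes, some perhaps empty, in which certain singleton classes are \emph{flagged}. She sends the index of the class that contains her option. If the received class is not flagged, the query is \emph{completed}.

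If the received class is a flagged singleton $\{o\}$, a counter is set to $1$. She then repeatedly sends $1$ if her option is $o$, and $0$ otherwise. The counter goes up when $1$ is received and down on any other symbol. If it reaches $0$ the query is \emph{void}. If it reaches a constant $K\ge2$ the query \emph{accepts}~$o$.

If her option is $o$, every decrement is an error. If not, the first round and every increment are errors. Hence a void query has score at most $0$, and a query cut off at round $N$ has score at most $K$. An accepting query has score at most $K$, and at most $-\gamma K$ if it is \emph{false}, meaning that $o$ is not her option.

\paragraph{Weights.}
Each node stores the numbers $j$ and $h$ of queries completed there by the speaker and by the listener. For each option $o$ of the speaker it stores $\sigma_o$, the score that her completed queries would have if her option were $o$. Put $j^*=\min(j,L)$. Since $\gamma>2$, we can fix $1<\mu<\min(\alpha,2)$ so close to $1$ that
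\begin{equation}\label{eq:mu}
\tfrac23\mu+\tfrac13\mu^{-\gamma}\le1
\qquad\text{and}\qquad
\tfrac12\mu^{1+1/\gamma}+\tfrac12\mu^{-\gamma+1/\gamma}<1 .
\end{equation}
The \emph{weights} of a child $z$ and of $\up$ are
\[
w_z=\min\big(\alpha^{\sigma_z-L},\,\mu^{\sigma_z-L}\big),\qquad w_{\up}=\mu^{\sigma_{\up}+j^*/\gamma}.
\]
Let $w_o^+$ be the weight of $o$ after one more completed query of the speaker if $o$ is in the received class, and $w_o^-$ if it is not. The \emph{size} of $o$ is $\Delta_o=w_o^+-w_o^->0$. The partition in Algorithm~\ref{alg:long} is the greedy scheduling rule of Graham~\cite{Gra69}.

\begin{algorithm}[htb]
\caption{Simulation for long messages}\label{alg:long}
\small
Start at the root, with all stored numbers equal to $0$. Repeat until $N$ rounds have passed:
\begin{enumerate}
\item If $h<\lfloor j^*/\gamma\rfloor$ at the current node, query the listener with the classes $\{\textsf{ok}\}$ and $\{\up\}$. Only $\{\up\}$ is flagged.
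\item Otherwise query the speaker. Go through her options in order of decreasing size, and put each one in a class of currently least total size. All singleton classes are flagged.
\item If the query is completed, update the node. If it is void, do nothing. If it accepts a child, move to that child. If it accepts $\up$ from a party $P$, move to the nearest proper ancestor owned by $P$, if there is one.
\end{enumerate}
Output the leaf of $\pi$ at or above the current node.
\end{algorithm}

\begin{lemma}\label{lem:node}
There is a constant $B$, independent of $m$ and $K$, such that the total score of all queries ever completed at a node is at most $(1+1/\gamma)L+B$ if the node is correct, and at most $B$ otherwise.
\end{lemma}
\begin{proof}
By~\eqref{eq:sub}, applied to $\alpha$ and $\mu$, and by the second inequality in~\eqref{eq:mu}, there is a constant $\theta<1$ such that every option satisfies
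\begin{equation}\label{eq:drift}
w_o^-+\Delta_o/q\le\theta w_o .
\end{equation}
We claim that $\Psi=\sum_ow_o$ never exceeds $2/(1-\theta)$. Initially $\Psi\le2$. When the speaker completes a query with class $\mathcal C$, the new total is $\Psi'=\sum_ow_o^-+\Delta(\mathcal C)$, where $\Delta(\cdot)$ denotes total size. If $\mathcal C$ is empty then $\Psi'\le\Psi$. Otherwise $|\mathcal C|\ge2$. Let $o$ be the last option put in $\mathcal C$, and let $U$ be the set of options placed up to and including $o$. Then $|U|\ge q+1$ and
\[
\Delta(\mathcal C)\le\big(\Delta(U)-\Delta_o\big)/q+\Delta_o .
\]
If $\Delta_o\le2$, then~\eqref{eq:drift} gives $\Psi'\le\theta\Psi+2$.

Suppose that $\Delta_o>2$. Since $\Delta_o\le\Delta(U)/(q+1)$, we get $\Delta(\mathcal C)\le\frac2{q+1}\Delta(U)\le\frac23\Delta(U)$. Every child $z\in U$ has $\sigma_z\ge L$, because otherwise $\Delta_z\le\mu<2$. As $U$ contains a child, $j\ge L$, so $j^*$ no longer grows. Thus every $u\in U$ has $w_u^+\le\mu w_u$ and $w_u^-\le\mu^{-\gamma}w_u$, and~\eqref{eq:mu} gives $w_u^-+\frac23\Delta_u\le w_u$. Hence $\Psi'\le\Psi$. This proves the claim.

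Put $B_0=\log_\mu(2/(1-\theta))$. The claim gives $\sigma_{\up}\le B_0-j^*/\gamma$ and $\sigma_z\le L+B_0$. Since also $\sigma_z\le j$, every option has $\sigma_o\le j^*+B_0$. By step~1 we have $j^*/\gamma-2\le h\le j^*/\gamma$. The total score is therefore at most
\begin{itemize}
\item $L+B_0+h\le(1+1/\gamma)L+B_0$, if the node is correct;
\item $B_0-j^*/\gamma+h\le B_0$, if the speaker holds $\up$;
\item $j^*+B_0-\gamma h\le B_0+2\gamma$, if the listener holds $\up$, since all her completed queries are then errors.
\end{itemize}
Take $B=B_0+2\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ach}]
Choose $K\ge2B/(\gamma-2)$. Add a charge of $B$ to every downward move. These charges cover the term $B$ of Lemma~\ref{lem:node} at every visited node except the root.

An upward move by $P$ retracts one or two edges, of which only the upper one is hers. Group the move with the latest downward moves along those edges. If $P$'s downward move was not false, then the node from which she moved up is consistent with her, so her upward move is false. Each group thus contains a false query, and its score with charges is at most $2K-\gamma K+2B\le0$. An accepted $\up$ that causes no move is also false.

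The ungrouped downward moves form the path to the final node. Let $d$ be the depth of the last correct node on this path. The first $d$ moves contribute at most $K+B$ each. The next move is false, and so is every second move after it, because that party holds $\up$ from then on. So the rest of the path contributes at most~$0$. Adding the root and a possible unfinished query, we get
\[
N-kt\le(n/m+r)(1+1/\gamma)\lceil m/\log_q\alpha\rceil+(d+1)(K+B).
\]
The output is correct if $d\ge2(n/m+r)$. This holds as soon as
\[
N\ge kt+(n/m+r)\Big((1+1/\gamma)\lceil m/\log_q\alpha\rceil+2(K+B)\Big)+K+B .
\]
Take $\alpha$ close to $\lambda_k$, which fixes $B$ and $K$, and then take $m$ large. Nodes have constant size, so the scheme is efficient.
\end{proof}

\subsection{The impossibility bound}\label{sec:conv}

The pointer jumping protocol $\PJ_{r,m}$ consists of $r$ messages of $m$ symbols each, sent alternately, and its inputs range over all possible selections. We view it as a tree of depth $r$ and arity $M=q^m$. For $a,b>0$ define
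\[
V(a,b)=\min_{k\ge3}\,(c_ka+kb).
\]
By Lemma~\ref{lem:c} the minimizer $k(a,b)$ is unique. It is therefore continuous, and it depends only on $a/b$.

\begin{theorem}\label{thm:conv}
Fix $q\ge2$ and $\tau,\eps>0$. There are $r$ and $\beta>0$ such that the following holds for all large $m$, with $n=rm$. Every robust $q$-ary simulation of $\PJ_{r,m}$ of length $N\le(V(1,\tau)-\eps)n$ fails with probability at least $\beta$, on some input and against some adversary that makes at most $\tau n$ errors.
\end{theorem}

If $R>F_q(p)$ then $V(1,p/R)>1/R$. Taking $\tau=p/R$ shows that $R$ is not achievable, even for long messages. This completes the proof of Theorem~\ref{thm:main}.

The attack exploits a dilemma. While one party sends her message, the other party speaks either often or rarely. In the first case time is wasted. In the second case the adversary can cheaply impersonate the quiet party, and then the message answers the wrong question.

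\begin{proof}[Proof of Theorem~\ref{thm:conv}]
We choose a small $\delta>0$, then a large $r$, and then let $m\to\infty$. Fix the public coins; all estimates are uniform in them. Extend the simulation beyond round $N$ by letting the parties alternately send zeros. Choose the inputs $x,y$ uniformly, and let $X,Y$ be the inputs together with the private coins. Let $u_i$ be the correct node of depth $i$, and let $z_i\in[M]$ be the pointer that leads from $u_{i-1}$ to~$u_i$.

\paragraph{Steps.}
The adversary maintains a level $i$, initially $0$, and a budget $b$, initially $\lfloor\tau n\rfloor$. Put $a=(r-i)m$. The owner of depth $i$ is the \emph{speaker} and the other party is the \emph{listener}. Let $W$ consist of the received symbols and the types of the steps so far. A \emph{fresh copy} of $X$ or $Y$ is an independent sample from its distribution given~$W$.

A \emph{step} with parameter $\rho\in[0,1/3]$ lasts until the speaker has sent
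\[
T=\Big\lfloor\frac{(1-\delta)m}{1-H_q(\rho)}\Big\rfloor
\]
symbols. The adversary adds to them, modulo $q$, a uniformly random pattern of weight $e=\lfloor\rho T\rfloor$. Let $h$ be the number of symbols sent by the listener during the step. There are two types of step.
\begin{itemize}
\item In a \emph{pass}, the listener's symbols are left alone. Then $i$ grows by $1$ and $b$ drops by $e$.
\item In an \emph{impersonation}, the listener's symbols are replaced by those that a fresh copy of her would send. Then $i$ is unchanged and $b$ drops by $e+h$.
\end{itemize}
In either type, the probability of the step's transcript given $W,X,Y$ is a function of $X$ times a function of $Y$. Hence $X$ and $Y$ remain independent given $W$. They are also independent given $(W,u_j)$ for any $j$, since each value of $u_j$ defines a rectangle.

\paragraph{The attack.}
The first step is a pass with $\rho=0$. Then, as long as $a,b\ge\delta n$, the adversary sets $k=k(a,b)$ and $L=m/\log_q\lambda_k$, and performs a step with $\rho=\rho_k$ whose type is chosen by a fair coin. We call the coin \emph{right} if it chose a pass and $h\ge L/(k-1)$, or if it chose an impersonation and $h<L/(k-1)$. After these steps she performs passes with $\rho=0$ until $i=r-1$. She stops early after any step that reaches round $N$ or has a wrong coin.

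Every step has $m/3\le T=O(m)$, so there are at most $S=O(r)$ steps. A step with a right coin changes $a$ and $b$ by $O(m)$. These implied constants depend only on $q$ and $\tau$. For large $r$ such a step therefore ends with $a,b\ge\delta n/2$. In particular, $1\le i\le r-1$ after every step, and the budget is respected when all coins are right. The actual adversary stops interfering when her budget runs out, which does not affect those runs.

Given $W$, the transcript of the next step has the same distribution under both types, because a fresh copy is distributed like the true listener and both are independent of the speaker. So each coin is right with conditional probability $1/2$, and
\begin{equation}\label{eq:coins}
\Pr[\text{all coins are right}]\ge2^{-S}.
\end{equation}

\begin{claim}\label{clm:hidden}
Fix $j\le S$, let $W$ and $i$ be the values after step $j$, and restrict all events and expectations to the runs in which step $j$ takes place.
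\begin{itemize}
\item[(A)] For every list $\Lambda(W,u_{i-1})$ of at most $m^2$ pointers, $\Pr[z_i\in\Lambda(W,u_{i-1})]=o(1)$.
\item[(B)] The expected statistical distance between the distribution of $z_{i+1}$ given $(W,u_i)$ and the uniform distribution is $o(1)$.
\end{itemize}
\end{claim}
\begin{proof}
We use induction on $j$. Before the first step, (B) is trivial.

\emph{(A) implies (B).} Say Alice owns $u_{i-1}$, and put $G=(W,u_{i-1})$. Let $D(G)$ be the Kullback--Leibler divergence of the distribution of $y$ given $G$ from the uniform distribution. As $G$ takes $q^{O(m)}$ values, $\mathbb E D(G)=O(m)$. The entries of $y$ are independent a priori. So the divergences, given $G$, of its entries at the $M$ children of $u_{i-1}$ sum to at most $D(G)$. Let $\Lambda(G)$ list the $m^2$ children of largest divergence. Every other child has divergence at most $D(G)/m^2$. Given $G$, the pointer $z_i$ is a function of $X$, so conditioning on it does not change the distribution of $y$. By Pinsker's inequality, the expected distance in (B) is at most $\Pr[z_i\in\Lambda(G)]+O(m^{-1/2})=o(1)$.

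\emph{(A) after a pass.} Let $W,i$ be the values before the step. Condition on $W$, on $u_i$, and on the listener's input and coins. The last conditioning does not affect the distribution of $z_{i+1}$; let $\eta$ be its distance from uniform. The new value of $W$, and hence the list, is now determined by the $T$ symbols received from the speaker. Whatever her input is, each of the $q^T$ possible strings has probability at most $1/Q$, where $Q=\binom Te(q-1)^e\ge q^{TH_q(\rho)-O(\log m)}$. So the list contains $z_{i+1}$ with probability at most
\[
\eta+\frac{q^Tm^2}{QM}\le\eta+q^{-\delta m+O(\log m)} .
\]
By (B) for the previous step, the expectation of this bound is $o(1)$.

\emph{(A) after an impersonation.} The step's transcript is determined by the speaker's input and coins, the fresh copy, and the noise pattern. Given $(W,u_{i-1})$, these are jointly independent of the true listener, and hence of $z_i$. So the new list is a randomized function of the old $(W,u_{i-1})$, and (A) for the previous step applies.
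\end{proof}

\begin{claim}\label{clm:time}
If all coins are right, then at most $3b$ of the $N$ rounds remain when the steps end.
\end{claim}
\begin{proof}
We may assume that round $N$ has not been reached. Consider a step with a coin that leads from $(a,b)$ to $(a',b')$. It lasts $T+h$ rounds. By Lemma~\ref{lem:c},
\[
T-ke\ge T(1-k\rho_k)\ge(1-\delta)L-1 .
\]
For a pass we have $a-a'=m$, $b-b'=e$ and $h\ge L/(k-1)$, and we recall that $c_km=L+L/(k-1)$. For an impersonation we have $a=a'$, $b-b'=e+h$ and $(k-1)h<L$. In both cases
\[
T+h\ge c_k(a-a')+k(b-b')-\delta L-1 .
\]
Put $k'=k(a',b')$. By uniform continuity on $[\delta/2,1]\times[\delta/2,\tau]$, for large $r$ we have $|k-k'|\le\delta$ and $|c_k-c_{k'}|\le\delta$. Since $L\le c_3m$,
\[
V(a,b)-V(a',b')\le c_{k'}(a-a')+k'(b-b')\le T+h+O(\delta m).
\]
Let $(a_1,b_1)$ be the state after the last coin. Summing over $O(r)$ steps shows that at least $V(1,\tau)n-V(a_1,b_1)-O(\delta n)$ rounds have passed. The remaining passes take at least $a_1-O(\delta n)$ rounds and leave $b=b_1$.

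One of $a_1,b_1$ is below $\delta n$. If $a_1<\delta n$, then $V(a_1,b_1)\le3b_1+c_3\delta n$. If $b_1<\delta n$, then choosing $k=\delta^{-1/2}$ gives $V(a_1,b_1)\le a_1+(c_k-1+\sqrt\delta)n$. Either way $V(a_1,b_1)\le a_1+3b_1+\eps n/2$ for small $\delta$. So the number of elapsed rounds plus $3b$ exceeds $(V(1,\tau)-\eps)n$.
\end{proof}

\paragraph{The end of the attack.}
When the steps end, let $X',Y'$ be fresh copies. Say Alice owns $u_{i-1}$. If $(X',Y)$ has the same correct leaf as $(X,Y)$, then $X'$ predicts $z_i$ from $(W,u_{i-1})$. If $(X,Y')$ does, then $Y'$ predicts $z_{i+1}$ from $(W,u_i)$. By Claim~\ref{clm:hidden} both events have probability $o(1)$. By~\eqref{eq:coins}, with probability at least $2^{-S}-o(1)$ neither event occurs and all coins are right. Consider such an outcome.

Define a continuation $\omega$ of the transcript as follows. Its first $2b$ rounds, or all rounds if fewer remain, are those of the noiseless run of $(X,Y)$. Let $P$ be a party who speaks at most $b$ times in them. In the remaining rounds, of which there are at most $b$, party $P$ is replaced by her fresh copy. The adversary chooses one of three strategies at random:
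\begin{enumerate}
\item leave $2b$ rounds alone and then impersonate $P$;
\item impersonate Alice for $2b$ rounds and then stop;
\item impersonate Bob for $2b$ rounds and then stop.
\end{enumerate}
Given $W$, a party and her fresh copy are exchangeable. So we may couple the three experiments by letting the true data be $(X,Y)$, $(X',Y)$ and $(X,Y')$ respectively, with $X$ and $Y$ as the impostors in the last two. If $P$ is Alice, the first two experiments both produce $\omega$ with at most $b$ further errors. Bob has the same view in both and the correct leaves differ, so he fails in one of them. The case in which $P$ is Bob is symmetric.

The simulation thus fails with probability at least $(2^{-S}-o(1))/3$. Averaging over the public coins and the inputs proves the theorem with $\beta=2^{-S}/4$.
\end{proof}

\section{Arbitrary Protocols with a Large Alphabet}\label{sec:large}

Algorithm~\ref{alg:long} loses a constant number of rounds on each message. With a few spare bits in every symbol, this loss can be removed.

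\begin{theorem}\label{thm:largeach}
Fix $k>3$ and an integer $J\ge1$. Every protocol of length $n$ over an alphabet of size $s$ has an efficient deterministic robust simulation, over an alphabet of size $J(s+J+1)+1$, that tolerates $t$ errors and has any prescribed length $N\ge\frac k{k-1}n+(k+4/J)t+O_k(1)$.
\end{theorem}

Choosing $k$ near the maximizer in $F_\infty(p)$, and $J$ large, gives the first part of Theorem~\ref{thm:large}. For the second part, write each pointer of $\PJ_{r,m}$ with $\lceil m\log q/\log s\rceil$ symbols, where $q$ is the size of the channel alphabet. Theorem~\ref{thm:conv} then bounds the rate in bits by $F_q(p)\le F_\infty(p)$.

\begin{proof}[Proof of Theorem~\ref{thm:largeach}]
Within each message insert dummy nodes of the listener, called \emph{checks}, so that exactly $\lceil i/\gamma\rceil-1$ checks precede the $i$-th symbol of the message. The leaves now have depth at most $n(1+1/\gamma)$. Attach a tail to each leaf, and divide it into \emph{segments} of $2A$ edges, where $A=\lceil2/(\gamma-2)\rceil$.

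\paragraph{The main part.}
Each party has a public \emph{state}. It consists of a \emph{table}, which assigns children to some of her nodes and is initially empty, and an integer \emph{cursor}. Following the two tables from the root leads to a first node without an entry, the \emph{frontier}. Its owner speaks next.

Number a party's transmissions in the main part $1,2,\dots$, and let $S_i$ and $v_i$ be her state and the frontier just before transmission $i$. The special symbol \textsf{mark} sets her cursor to $i$. Every other symbol is a pair $(j,\mathit{command})$ with $0\le j<J$, and makes $S_{i+1}$ the result of applying the command to $S_{i-j}$. The commands are:
\begin{itemize}
\item $\textsf{answer}(z)$, which enters the child $z$ for the node $v_{i-j}$;
\item $\textsf{back}(d)$, for $1\le d\le J$, which decreases the cursor by $d$;
\item \textsf{load}, which replaces the state by the earlier state whose index is the cursor.
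\end{itemize}
A symbol that makes no sense leaves the state unchanged.

To \emph{deliver} a command, starting at her transmission $i_0$, a party sends it with $j=0,1,2,\dots$ until one attempt arrives intact. If all $J$ attempts are corrupted she performs a \emph{repair}. She sends \textsf{mark} until it arrives intact, say at transmission $i_1$. She then recursively delivers $\lceil(i_1-i_0)/J\rceil$ \textsf{back} commands that bring the cursor to $i_0$, followed by \textsf{load}. By induction on the depth of the recursion, this restores the state $S_{i_0}$. She then starts the delivery again, unless the command was an answer, in which case she drops it.

A party with no delivery in progress is \emph{idle}. When an idle party gets the floor, she delivers her selected child of the frontier. Thus the table of an idle party consists exactly of her intact answers. Consequently, a node receives at most one intact answer, and only if it is consistent with its owner.

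\paragraph{Walks.}
Whenever the path to the frontier contains an entire segment that has not been tested, the main part is suspended and the segment is \emph{tested} by a walk. A height starts at $2A$. Alice speaks at even heights and Bob at odd heights, each saying whether the leaf above the segment is consistent with them. The height goes up by $1$ if ``yes'' is received, and down by $2$ otherwise. The walk ends when the height is at most~$0$. The output is the leaf whose walk is in progress after round~$N$.

Suppose a walk has received $a$ yeses and $b$ other symbols. If it is a finished walk for the correct leaf, then the $b$ other symbols are errors, and its score is at most $a-2b\le-2A$. If it is a walk for an incorrect leaf, then at least $(a-1)/2$ of the yeses are errors, since the yeses alternate between the parties. As $2A+a-2b\ge-1$, its score is at most $a+b-\frac32(a-1)\le A+2\le(\gamma-1)A$.

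\paragraph{The score of the main part.}
A repair follows a run of $i_1-i_0\ge J$ corrupted transmissions, and these runs are disjoint. It causes at most $\lceil(i_1-i_0)/J\rceil+2\le4(i_1-i_0)/J$ intact transmissions. So at most $4t/J$ intact transmissions are not answers.

Call an edge \emph{false} if it ever appears in a table and its lower endpoint is inconsistent with the edge's owner. Intact answers never create false edges, and an error creates at most one. So the errors of the main part contribute at most $-\gamma$ per false edge.

Now consider an intact answer of a party $Q$ at an incorrect node $v$. This node is consistent with $Q$ and inconsistent with the other party $P$, and all edges above it have appeared in the tables.
\begin{itemize}
\item If $v$ is a check or lies on a tail, then the edge into $v$ belongs to $P$ and is false. Charge the answer to that edge.
\item Otherwise $v$ lies in a message of $Q$. From the first node of that message, the nodes consistent with $Q$ form a single path. Suppose the deepest one with an intact answer is the $i$-th symbol of the message. The edge into the message and the $\lceil i/\gamma\rceil-1$ checks before that symbol are false edges of $P$. Spread the at most $i$ answers evenly over these $\lceil i/\gamma\rceil$ edges.
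\end{itemize}
Each false edge is charged at most $\gamma$, and a false edge on a tail is charged at most $1$. Every tested segment of an incorrect tail contains at least $A$ false edges. The unused amount $(\gamma-1)A$ pays for the walk of that segment.

It remains to count intact answers at correct nodes. There are at most $n(1+1/\gamma)$ above the correct leaf. On its tail there are at most $2A$ for each tested segment, and at most $2A$ more. If the output is wrong, then all walks for the correct leaf have finished, and each of them cancels its segment. In that case
\[
N-kt\le n(1+1/\gamma)+2A+4t/J . \qedhere
\]
\end{proof}

\section{Arbitrary Protocols with a Binary Alphabet}

\subsection{High noise}

We now prove Theorem~\ref{thm:binary}. Here $k=3$, so an error has score $-2$. The idea is that a node is confirmed only on the first visit. These confirmations are never repeated after a rewind, so they do not add to the cost of an error.

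Assign each leaf to the party who does not own its parent. Every node except the root has a \emph{checklist}. If $P$ owns the node and $Q$ is the other party, the checklist is $(Q,Q)$ when $Q$ owns the parent, and $(P,Q,Q)$ when $P$ does. An internal node may hold a pointer to a child, and a leaf holds a height. Initially there are no pointers and all heights are $0$. The \emph{current node} $v$ is found by following pointers from the root.

To \emph{ask} a party is to have her send one bit, saying whether $v$ is consistent with her. To \emph{retract} her is to erase the pointer at the nearest proper ancestor of $v$ that she owns, if there is one. Nothing else is erased by a retraction.

\begin{algorithm}[htb]
\caption{Simulation with three rounds per error}\label{alg:bin}
\small
Repeat until $N$ rounds have passed, and then output the current node $v$:
\begin{enumerate}
\item If the checklist of $v$ is unfinished, ask the next party on it. On ``yes'', tick that entry permanently. On ``no'', retract her.
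\item Otherwise, if $v$ is internal, ask its owner. On ``no'', retract her. On ``yes'', she sends her bit for $v$, and the pointer of $v$ is set to the received bit.
\item Otherwise $v$ is a leaf, of height $h$. Ask its owner if $h$ is even and the other party if $h$ is odd. On ``yes'', increase $h$ by $1$. On ``no'', decrease $h$ by $2$ if $h\ge2$, and otherwise retract her.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:binary}, achievability]
Group each received ``no'' with the two rounds that it undoes. These are either the rounds that set the erased pointer, or the last two remaining yeses at the leaf, one from each party. Every group contains an error. Indeed, if that party's earlier rounds in the group were intact, then $v$ is consistent with her, and her ``no'' is corrupted. A ``no'' that undoes nothing is itself an error. So all of these rounds together have score at most~$0$.

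The other rounds are the ticks and the \emph{bodies} of the nodes. The body of an internal node consists of the two rounds of its standing pointer, or of one final ``yes'', or is empty. The body of a leaf consists of its $h$ remaining yeses.

We claim that incorrect nodes contribute at most $0$ in total. If a node is inconsistent with its owner, then the first round of its body is an error, and at a leaf so is every second round after it. Such a body has score at most $0$. The body of any other incorrect node has score at most $2$. It remains to pay for these bodies and for the intact ticks.

Let $u$ be a node that is consistent with its owner $P$ and inconsistent with the other party $Q$. Before any round of its body or of its children takes place, $Q$ has two corrupted ticks at $u$, of total score $-4$. They pay for the body of $u$, and for the at most two ticks of $P$ at the unique child of $u$ that is consistent with~$P$.

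Now take any intact tick of a party $P$ at an incorrect node $v$. Then $v$ is consistent with $P$ and inconsistent with $Q$. If $P$ owns the parent of $v$, the parent is a node $u$ as above, and the tick has been paid for. If $Q$ owns the parent, the checklist of $v$ must be $(Q,P,P)$ and $Q$ owns $v$. Its first tick is corrupted and pays for the other two. That tick was not used before, because it comes from the owner of the node. This proves the claim.

The $n$ correct internal nodes have bodies of score at most $2$ each. The $n$ correct checklists have score at most $3$ each, or $2$ each if the protocol is alternating. A leaf that is not current has height at most $1$. So if the output is wrong, then $N-3t\le5n+1$, and $N-3t\le4n+1$ for an alternating protocol.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}, impossibility]
The inputs that produce a given noiseless partial transcript form a rectangle. We show that if $f$ has complexity at least $2$ on this rectangle, then at least $3t+2$ rounds remain. Suppose that at most $3t+1$ remain.

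If $f$ depends on both inputs there, take a nonconstant row $x$ and a nonconstant column $y$. Choose $x',y'$ with $f(x',y)\ne f(x,y)\ne f(x,y')$. Run $(x,y)$ for $2t+1$ rounds. Some party, say Alice, speaks at most $t$ times in them. Finish with the run of $(x',y)$. The resulting transcript has at most $t$ errors under both $(x,y)$ and $(x',y)$, so Bob fails on one of them.

If $f$ depends on only one input there, it takes at least three values, and we use Berlekamp's argument. Fix three inputs with distinct values, and deliver the majority of their bits until one of them has been contradicted $t+1$ times. Suppose the other two have then been contradicted $a$ and $b$ times. At least $t+1+a+b$ rounds have passed, and the adversary can keep both within the budget for $(t-a)+(t-b)$ further rounds. So two inputs remain possible at the end, which is again a contradiction.

Hence $N\ge3t+2$, and after $N-3t-1$ noiseless rounds one more bit determines $f$. Thus $D(f)\le N-3t$.
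\end{proof}

\subsection{Low noise}\label{sec:low}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Theorem~\ref{thm:main} gives $C_2(p)\le F_\infty(p)=1-2\sqrt p+p$. For the lower bound put $k=\lceil p^{-1/2}\rceil$, $\ell=\lceil2\log_2k\rceil$ and $w=k-3$. Mask the bits of $\pi$ with public random bits, so that the bits on the correct path are independent and uniform. After the end of $\pi$ the parties alternately send ones.

The parties keep a stack of the received bits. The next round simulates the next bit of the masked protocol, unless a \emph{check} is due. A check is due for a party $P$ if
\begin{itemize}
\item[(a)] her last $\ell$ bits on the stack are all $0$, or
\item[(b)] the stack has at least $w$ entries, and the top $w$ include no check of hers and fewer than $\ell$ bits of hers.
\end{itemize}
If both parties are due, Alice goes first. A party who has a corrupted bit on the stack sends $0$ in all her rounds. Otherwise she follows the protocol and sends $1$ at her checks. When a check is received as $0$, the top $k$ entries, including that check, are deleted. If there are fewer, all are deleted.

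Suppose $P$ has a corrupted bit at position $s$. As long as none of her later bits on the stack is corrupted, they are all $0$. By (a) or (b), a check is then due for her by position $s+w$. It takes place by position $s+w+2=s+k-1$, and if it is intact it causes a deletion. Therefore every deleted block contains an error. For the same reason, the part of the final stack that starts at its first error has at most $k$ entries per error. So the final stack begins with at least $N-kt$ intact bits. The simulation succeeds if $N-kt\ge n'$, where $n'$ is the number of rounds that the noiseless run needs to finish~$\pi$.

By Chebyshev's inequality, with probability $1-o(1)$ the noiseless run has at most $2^{-\ell}n+o(n)$ checks of type~(a). Two checks of type~(b) for the same party are more than $w$ positions apart. For different parties, the two windows overlap in fewer than $2\ell$ positions, since the overlap has no checks and fewer than $\ell$ bits of each party. So there are at most $n'/(w-2\ell)+1$ checks of type~(b). It follows that $n/n'\ge1-1/k-O(k^{-2}\log k)$, and
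\[
C_2(p)\ge(1-kp)\big(1-1/k-O(k^{-2}\log k)\big)=1-2\sqrt p-O(p\log(1/p)). \qedhere
\]
\end{proof}

\end{document}
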